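\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}

\begin{document}
\title[The Nash problem for wedges]{The Nash problem for wedges on surfaces, threefolds and toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nash proved that the arcs through the singular locus of a variety form finitely many irreducible families. We show that this is false for wedges, already on the terminal threefolds $xy=h_q(z,w)$, where $h_q$ is a reduced binary form of degree $q\geq5$. On a normal surface we determine all the families of wedges: there is one for each essential divisor and one more for each quotient singularity. On any normal threefold, the families that come from divisors correspond exactly to the divisors of discrepancy less than one over a minimal model. We also determine all the families on toric varieties.
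\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero and $V$ is a normal variety of dimension $d$ over $\kk$. We fix a divisorial desingularization $X\to V$: it is an isomorphism over the smooth locus, and the preimage of $\Sing V$ is a divisor. A prime divisor over $V$ is \emph{essential} if its centre on every desingularization is an irreducible component of the preimage of $\Sing V$.

Let $K$ be an extension of $\kk$. We call a morphism $\omega:\Spec K[[t_1,\dots,t_r]]\to V$ an \emph{$r$-germ}, and we write $\omega^\star$ for its comorphism. A $1$-germ is an \emph{arc} and a $2$-germ is a \emph{wedge}. The $r$-germs are the $K$-points of a scheme $V_{\infty,r}$, obtained by applying the arc space functor $r$ times. Let $V^s_{\infty,r}$ be the closed subset defined by $\omega(0)\in\Sing V$. Its irreducible components are the \emph{families of $r$-germs} of $V$.

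Let $E$ be a prime divisor on a smooth model of $V$, with centre in $\Sing V$. The $r$-germs on this model that send the origin into $E$ form an irreducible set. We denote by $W_E$ the closure of its image in $V^s_{\infty,r}$. For $r=1$ we write $N_E$ instead, and $\alpha_E$ for the generic point of $N_E$.

Nash \cite{Nas95} proved that each family of arcs is $N_E$ for an essential divisor $E$. In particular there are finitely many families. The Nash problem asks which divisors occur.

All essential divisors occur for toric varieties \cite{IsKo03}. The same holds for the surfaces $z^p+h_q(x,y)=0$ with $p,q$ coprime and for $\mathbb{E}_6$ and $\mathbb{E}_7$ \cite{Ley11}, and indeed for all surfaces \cite{FePe12}. It fails in every dimension $d\geq3$ (\cite{IsKo03}, \cite{dF13}, \cite{JoKo13}). In any dimension, the exceptional divisors of a minimal model over $V$ occur \cite{dFDo16}. The terminal threefolds of type $cA/r$ are treated in \cite{Che19}.

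Many of these results rest on a lifting problem due to Lejeune-Jalabert \cite{Lej80}; see also \cite{Reg06} and \cite{LeRe12}. Say that a wedge $\omega(s,t)$ is \emph{based at $\alpha_E$} if $\omega(0,t)$ is the arc $\alpha_E$, up to extension of scalars. Say that $E$ has the \emph{lifting property} if all wedges based at $\alpha_E$ lift to a model containing $E$. We impose no condition on their generic arc.

In this article we study the Nash problem for the wedges themselves, that is, we look for the families of $r$-germs when $r\geq2$. Truncated wedge schemes were studied in \cite{Yue06}, but we know of no earlier description of these families.

Let $V(h_q)\subset\A^4_\kk$ be the hypersurface $xy=h_q(z,w)$, where $h_q$ is a form of degree $q$ without multiple factors. It has an isolated terminal singularity and $q-1$ families of arcs \cite{JoKo13}. Our main result is that Nash's finiteness theorem does not extend to wedges.

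\begin{theorem}\label{th:inf}
For $q\geq5$ and $r\geq2$, the threefold $V(h_q)$ has infinitely many families of $r$-germs.
\end{theorem}

Call a family \emph{divisorial} if, for its generic point $\omega$, the set $\omega^{-1}(\Sing V)$ has a component of codimension one. To describe these families, let $Y\to V$ be a projective birational morphism such that $Y$ has canonical singularities and $K_Y$ is nef over $V$. A minimal model over $V$ is an example \cite{BCHM10}. The discrepancy $a(E):=a(E,Y)\geq0$ does not depend on the choice of $Y$.

\begin{theorem}\label{th:div}
Let $r\geq2$, and let $E$ range over the prime divisors over $V$ with centre in $\Sing V$.
\begin{itemize}
\item[i)] The map $E\mapsto W_E$ is a bijection from the divisors with the lifting property onto the divisorial families of $r$-germs.
\item[ii)] If $a(E)<1$, then $E$ has the lifting property.
\item[iii)] The converse of \emph{ii)} holds if $d\leq3$. It holds in every dimension if $Y$ can be chosen to be a local complete intersection.
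\end{itemize}
\end{theorem}

Thus the divisorial families of a threefold are counted by the exceptional divisors of a minimal model together with the difficulty of that model, in Shokurov's sense. For surfaces and for toric varieties we find all the families.

\begin{theorem}\label{th:surf}
Let $V$ be a normal surface and $r\geq2$. The families of $r$-germs are the $W_E$, with $E$ essential, and one further family for each quotient singularity of $V$.
\end{theorem}

For a Du Val singularity, the number of families of wedges is therefore the number of vertices of the extended Dynkin diagram.

Let $\sigma$ be a strictly convex rational cone of full dimension for a lattice $N$, and let $G\sigma$ be the minimal generating system of $\sigma\cap N$. Call a subset of $G\sigma$ \emph{singular} if it lies in no regular face of $\sigma$.

\begin{theorem}\label{th:tor}
For $r\geq2$, the families of $r$-germs of the toric variety of $\sigma$ are in bijection with the minimal singular subsets of $G\sigma$.
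\end{theorem}

We do not determine the families of arcs in dimension $d\geq3$, nor do we classify the non-divisorial families of a general threefold.

The article is organized as follows. Section 2 establishes an inequality for pencils of plane curves and deduces Theorem \ref{th:inf} from it. Section 3 proves Theorem \ref{th:div}. Surfaces and toric varieties are treated in Sections 4 and 5.

\section{The Nash problem for wedges on the hypersurfaces $V(h_q)$}

After a linear change of coordinates, $h_q=\prod_{i=1}^q(z-a_iw)$ with distinct $a_i\in\kk$. We shall see that lowering the order of a homogeneous wedge on $V(h_q)$ produces a pencil of plane curves with $q$ reducible members. We study these pencils first.

\subsection{Desingularization of pencils with $q$ reducible members}

Let $L\supset\kk$ be an algebraically closed field. Let $0<b<n$ be integers and put $\theta=b/n$. We consider polynomials $z,w\in L[t_1,t_2]$ of degree $n$, with leading forms $z_0,w_0$, such that:
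\begin{itemize}
\item[(G)] the $2n+2$ coefficients of $z_0,w_0$ are algebraically independent over $\kk$;
\item[(R)] $z-a_iw=g_ig_i'$ with $\deg g_i=b$, for $1\leq i\leq q$.
\end{itemize}
By (G), the forms $z_0,w_0$ are coprime and each $z_0-a_iw_0$ is squarefree. So the base points of the pencil, and the common zeros of $g_i$ and $g_i'$, are finite in number and lie in the affine plane.

Let $\pi:S\to\PP^2_L$ be the minimal sequence of point blow-ups that makes $f=z/w$ a morphism. Let $D$ be its reduced exceptional divisor. For each centre $Q$, infinitely near points included, we denote by
\begin{itemize}
\item[-] $n_Q\geq1$ the multiplicity of the pencil at $Q$;
\item[-] $E_Q$ the total transform on $S$ of the exceptional curve of $Q$;
\item[-] $\epsilon_Q\in\{0,1,2\}$ the number of earlier exceptional curves through $Q$.
\end{itemize}
If $H$ is the class of a line, a fibre of $f$ has class $F=nH-\sum n_QE_Q$. Since $F^2=0$, we have $\sum n_Q^2=n^2$. We write $\|x\|$ for the distance from a real number $x$ to $\mathbb{Z}$.

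\begin{proposition}\label{pr:pencil}
Under \emph{(G)} and \emph{(R)},
\[
\sum_Q\bigl(n_Q-2+q\,\|\theta n_Q\|^2\bigr)\leq n .
\]
\end{proposition}

Condition (G) forces the pencil to have many first order deformations, and we count the conditions they satisfy. Deformations of a general rational surface are used in a similar spirit in \cite{Beh12} and \cite{BeRi22}.

Write $f^*(a_i)=G_i+G_i'+D_i$, where $G_i,G_i'$ are the strict transforms of $g_i=0$, $g_i'=0$ and $D_i$ is exceptional. Put
\begin{gather*}
\mathcal{I}_i=\OO_S(-D_i-G_i)+\OO_S(-D_i-G_i'),\\
\mathcal{M}=\mathcal{I}_1\cdots\mathcal{I}_q\cdot f^*T_{\PP^1},\qquad
\mathcal{T}=T_S(-\log D).
\end{gather*}
We embed $f^*T_{\PP^1}=\OO_S(2F)$ in $\pi^*\OO(2n)$ by $\phi\,\partial/\partial f\mapsto w^2\phi$, and we set
\[
\mathcal{A}=\pi^*T_{\PP^2}/\mathcal{T},\qquad \mathcal{B}=\pi^*\OO(2n)/\mathcal{M}.
\]
Both sheaves are supported over finitely many points of the affine plane. The functor $R^1\pi_*$ is right exact and kills $\OO_S$, so it kills $\mathcal{A}$ and $\mathcal{B}$. Hence $h^0=\chi$ for both.

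\begin{lemma}\label{le:chi}
We have $h^0(\mathcal{A})=\sum_Q(2-\epsilon_Q)$ and
\[
h^0(\mathcal{B})\geq2n^2+\sum_Q\Bigl(n_Q+q\,\|\theta n_Q\|^2-\frac{\epsilon_Q}{2}\Bigr).
\]
\end{lemma}

\begin{proof}
Each blow-up lowers the Euler characteristic of the tangent sheaf by $2$. The quotient $T_S/\mathcal{T}$ is the sum of the normal bundles of the components $C$ of $D$, and $\sum_C(C^2+1)=-\sum\epsilon_Q$. This gives the first formula.

By Riemann--Roch,
\[
\chi(\OO(2n))-\chi(\OO_S(2F))=\sum n_Q(2n_Q+1)=2n^2+\sum n_Q .
\]
Since $\OO_S(2F)$ is trivial near each fibre,
\[
\chi(\OO_S(2F))-\chi(\mathcal{M})=\sum_i\bigl(\chi(\OO_{D_i})+G_i\cdot G_i'\bigr).
\]
Define rational numbers $x_{iQ},y_{iQ}$ by
\[
G_i\equiv\theta F-\sum x_{iQ}E_Q,\qquad G_i'\equiv(1-\theta)F-\sum y_{iQ}E_Q .
\]
The multiplicities of $G_i$ and $G'_i$ are integers, so $|x_{iQ}|$ and $|y_{iQ}|$ are at least $\|\theta n_Q\|$. Moreover $D_i=\sum j_{iQ}E_Q$ with $j_{iQ}=x_{iQ}+y_{iQ}$.

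Adjunction gives $\chi(\OO_{D_i})=\frac12\sum j_{iQ}(j_{iQ}+1)$. Since $F$ is orthogonal to $F$, $G_i$ and $G_i'$, we have $G_i\cdot G_i'=-\sum x_{iQ}y_{iQ}$. Therefore
\[
\chi(\OO_{D_i})+G_i\cdot G_i'=\sum_Q\gamma_{iQ},\qquad
\gamma_{iQ}=\tfrac12\bigl(x_{iQ}^2+y_{iQ}^2+x_{iQ}+y_{iQ}\bigr).
\]
If $j_{iQ}\geq0$, then $\gamma_{iQ}\geq\|\theta n_Q\|^2$. In all cases $\gamma_{iQ}\geq-\frac14\geq\|\theta n_Q\|^2-\frac12$.

The multiplicity of $D_i$ along the exceptional curve of $Q$ is $j_{iQ}$ plus its multiplicities along the earlier exceptional curves through $Q$. So if $j_{iQ}<0$, one of these earlier curves lies in $D_i$. A curve lies in at most one fibre, so $j_{iQ}<0$ for at most $\epsilon_Q$ values of $i$. Thus $\sum_i\gamma_{iQ}\geq q\|\theta n_Q\|^2-\epsilon_Q/2$.
\end{proof}

\begin{lemma}\label{le:key}
We have $h^0(\mathcal{B})-h^0(\mathcal{A})\leq2n^2+n$.
\end{lemma}

\begin{proof}
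We work over the affine plane. Consider the map $\pi^*T_{\PP^2}\to\pi^*\OO(2n)$ given by $\eta\mapsto w^2\eta(f)=w\,\eta(z)-z\,\eta(w)$. By the Leibniz rule, a derivation of $\OO_S$ that preserves the ideals of the components of $D$ sends $f-a_i$ into $\mathcal{I}_i$. So our map sends $\mathcal{T}$ into $\mathcal{M}$, and it induces $\mathcal{A}\to\mathcal{B}$. Let $\Gamma$ be the cokernel of $H^0(\mathcal{A})\to H^0(\mathcal{B})$. It suffices to show that $\dim\Gamma\leq2n^2+n$.

\emph{The natural map of modules $L[t_1,t_2]\to\Gamma$ is surjective.} By generic smoothness, the cokernel of $\mathcal{T}\to\mathcal{M}$ is supported in finitely many fibres of $f$. Its part in a fibre other than the $f^*(a_i)$ is a quotient of $\OO_S$.

Its part in $f^*(a_i)$ has no exceptional curve in its support. Indeed, at the generic point of such a curve $u=0$, the function $f-a_i$ is a unit times a positive power of $u$. So $u\,\partial f/\partial u$ generates $\mathcal{I}_i$ there.

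Hence $R^1\pi_*$ kills this cokernel, and both maps in
\[
H^0(\mathcal{A})\to R^1\pi_*\mathcal{T}\to R^1\pi_*\mathcal{M}
\]
are surjective. Since $L[t_1,t_2]\to H^0(\mathcal{B})\to R^1\pi_*\mathcal{M}$ is exact, the claim follows.

\emph{The kernel contains $w\,\delta z-z\,\delta w$ for every $\kk$-derivation $\delta$ of $L$.} Here $\delta$ is extended to $L(t_1,t_2)$ by $\delta t_1=\delta t_2=0$. Locally on $S$, choose \'etale coordinates in which $D$ is a union of axes. Let $\delta'$ be the derivation of $\OO_S$ that agrees with $\delta$ on $L$ and kills these coordinates.

Then $\eta=\delta'-\delta$ is $L$-linear and $\eta(t_j)=\delta'(t_j)$ is regular, so $\eta$ is a local section of $\pi^*T_{\PP^2}$. Two choices of $\delta'$ differ by a section of $\mathcal{T}$. Hence the $\eta$ glue to an element of $H^0(\mathcal{A})$. Since $\delta'a_i=0$, the Leibniz rule shows that
\[
(w\,\delta z-z\,\delta w)+w^2\eta(f)=w^2\delta'(f)
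\]
is a section of $\mathcal{M}$. This proves the second claim.

By (G), $\delta z_0$ and $\delta w_0$ can be arbitrary forms of degree $n$. As $z_0,w_0$ are coprime, $w_0\,\delta z_0-z_0\,\delta w_0$ runs over all forms of degree $2n$. So $\Gamma$ is spanned by the $2n^2+n$ monomials of degree less than $2n$.
\end{proof}

Proposition \ref{pr:pencil} follows from Lemmas \ref{le:chi} and \ref{le:key}.

\begin{corollary}\label{co:rigid}
Assume \emph{(G)} and \emph{(R)}, with $q\geq5$, $n=20j$, $b=9j$ and $j\geq5$. Then the pencil has a single base point, of multiplicity $n$.
\end{corollary}

\begin{proof}
Since $\sum n_Q^2=n^2$, Proposition \ref{pr:pencil} says that $\sum_Qc(n_Q)\leq0$, where
\[
c(m)=\frac{m(n-m)}{n}-2+q\Bigl\|\frac{9m}{20}\Bigr\|^2=c(n-m).
\]
We have $c(1)\geq\frac1{80}-\frac1n$ and $c(2)\geq\frac1{20}-\frac4n$. For $3\leq m\leq n-3$ we have $c(m)\geq1-\frac9n$. All these numbers are positive, because $n\geq100$. So some $n_Q$ equals $n$, and then there is no other base point.
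\end{proof}

\subsection{Proof of Theorem \ref{th:inf}}

The next lemma takes the place of a curve selection lemma.

\begin{lemma}\label{le:scale}
Let $V\subset\A^N$ be defined by polynomials that are quasi-homogeneous for positive weights $n_1,\dots,n_N$. Let $\omega_0$ be a wedge on $V$ over $L$ whose $i$-th coordinate is a form of degree $n_i$. Suppose that $\omega_0$ is a specialization of a wedge $\omega$ with $\omega(0)=0$, and that for some $i$ the $i$-th coordinate of $\omega$ has order less than $n_i$.

Then there is a polynomial map $\phi:\A^2_L\to V_L$ with $\phi(0)=0$ and $\phi\neq\omega_0$, such that the $i$-th coordinate of $\phi-\omega_0$ has degree less than $n_i$ for every $i$.
\end{lemma}

\begin{proof}
Take $\ell$ larger than the $n_i$ and than the weighted degrees of the equations. The point $\omega_0$ lies in the closure of the truncation of $\omega$ at degree $\ell$. This closure is an irreducible variety.

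A general curve through $\omega_0$ in it gives polynomials $\psi_i=\sum_{1\leq m\leq\ell}\psi_{i,m}$, where $\psi_{i,m}$ is a form of degree $m$ over $L[[\varepsilon]]$. They satisfy the equations up to degree $\ell$ and reduce to $\omega_0$ modulo $\varepsilon$. Some $\psi_{i,m}$ with $m<n_i$ is nonzero. Put
\[
\lambda=\min_{m<n_i}\frac{\ord_\varepsilon\psi_{i,m}}{n_i-m}>0 .
\]
The polynomials $\varepsilon^{-\lambda n_i}\psi_i(\varepsilon^\lambda t_1,\varepsilon^\lambda t_2)$ involve no negative power of $\varepsilon$. Let $\phi$ be their value at $\varepsilon=0$. It has the required shape. It satisfies the equations up to degree $\ell$, and hence exactly, by the choice of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inf}]
Restriction to a coordinate plane is a continuous surjection $V^s_{\infty,r}\to V^s_{\infty,2}$. So we may assume $r=2$.

Let $n=20j$ and $b=9j$ with $j\geq5$. Choose forms $z_0,w_0$ satisfying (G), and factor $z_0-a_iw_0=g_{i,0}\,g'_{i,0}$ with $\deg g_{i,0}=b$. Then
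\[
\omega_0=\Bigl(\prod_ig_{i,0},\ \prod_ig'_{i,0},\ z_0,\ w_0\Bigr)
\]
is a wedge on $V(h_q)$. Let $\omega$ be the generic point of a family containing $\omega_0$. We claim that $\omega^\star z$ has order exactly $n$. Different values of $j$ then give different families.

Suppose that the order is smaller. Lemma \ref{le:scale}, with the weights $(qb,\,q(n-b),\,n,\,n)$, gives polynomials $\phi=(x,y,z,w)\neq\omega_0$. They vanish at the origin, have leading forms $\omega_0$, and satisfy $xy=\prod(z-a_iw)$.

The right-hand side is squarefree, so $x=\prod g_i$ with $g_i$ dividing $z-a_iw$. Comparing leading forms gives $\deg g_i=b$. Thus (G) and (R) hold. The origin is a base point of the pencil, and by Corollary \ref{co:rigid} it has multiplicity $n$. So $z$ and $w$ are homogeneous. So are $x$ and $y$, being factors of a form. Hence $\phi=\omega_0$, a contradiction.
\end{proof}

\begin{remark}
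For $q=2$ there are two families, by Theorem \ref{th:tor}. The cases $q=3$ and $q=4$ are not treated here.
\end{remark}

\section{The Nash problem for divisorial families}

In this section $r\geq2$, and $E$ is a prime divisor over $V$ with centre in $\Sing V$ and valuation ring $\OO_E$. We may assume that $V$ is affine. Choose a uniformizer $z_1$ of $\OO_E$, and units $z_2,\dots,z_d$ whose residues form a transcendence basis of $\kk(E)$. Then the $dz_i$ form a basis of $\Omega_{\OO_E/\kk}$.

\subsection{Divisorial families and the lifting property}

The first lemma uses the translation argument of \cite[Lemma 2.12]{IsKo03}.

\begin{lemma}\label{le:transl}
If $\omega^{-1}(\Sing V)$ has a component of codimension one, then $\omega\in W_{E'}$ for some exceptional component $E'$ of $X\to V$.
\end{lemma}

\begin{proof}
Let $\mathfrak{p}\subset K[[t]]=K[[t_1,\dots,t_r]]$ be the prime ideal of this component, and put $A=K[[t]]/\mathfrak{p}$. Compose $\omega^\star$ with the Taylor map
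\[
K[[t]]\to A[[t]],\qquad\phi\mapsto\sum_\beta\bigl(\partial^\beta\phi/\beta!\bmod\mathfrak{p}\bigr)\,t^\beta .
\]
This gives a morphism $\Spec A\to V^s_{\infty,r}$ that sends the closed point to $\omega$. The germ $\omega'$ given by the generic point factors through the spectrum of the valuation ring $K[[t]]_\mathfrak{p}$. By properness, $\omega'$ lifts to $X$. So $\omega'$ lies in some $W_{E'}$, and so does its specialization $\omega$.
\end{proof}

Put $t'=(t_1,\dots,t_{r-1})$. An $r$-germ $\omega$ is \emph{based at $\alpha_E$} if its restriction to $t'=0$ is $\alpha_E$. It \emph{lifts} if $\omega^\star$ extends to $\OO_E$.

Lifting means that, for all $f,g\in\OO(V)$ with $f/g\in\OO_E$, the Weierstrass division of $\omega^\star f$ by $\omega^\star g$ in the variable $t_r$ has zero remainder. Consequently:
\begin{itemize}
\item[(W)] the property of lifting is unchanged when an injective local homomorphism from $K[[t']]$ to another power series ring is applied to the coefficients.
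\end{itemize}

We use the curve selection lemma \cite[Corollary 4.8]{Reg06} in the following form. If $N_E$ is strictly contained in an irreducible closed set $N'$ of arcs, there is a wedge based at $\alpha_E$ whose generic arc lies in $N'\setminus N_E$.

\begin{proposition}\label{pr:lift}
The set $W_E$ is a family of $r$-germs if and only if $E$ has the lifting property.
\end{proposition}

\begin{proof}
The generic point $\omega_E$ of $W_E$ is based at $\alpha_E$ and lifts.

Suppose that $E$ has the lifting property. Then every $r$-germ based at $\alpha_E$ lifts: apply (W) to the substitution $t_i=c_is$ for $i<r$, with indeterminates $c_i$.

If the generic arc of a wedge that lifts passes through $\Sing V$, it lies in $N_E$. So $N_E$ is a family of arcs, by the curve selection lemma. Now let $\omega\in V^s_{\infty,r}$ specialize to $\omega_E$. Its restriction to $t'=0$ specializes to $\alpha_E$, and is therefore equal to $\alpha_E$. So $\omega$ lifts and belongs to $W_E$. Thus $W_E$ is a family.

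Conversely, let $\omega$ be a wedge over $K$, based at $\alpha_E$, that does not lift. Let $\omega_E$ be defined over a field $L$. We have $\omega_E^\star z_1=\text{unit}\cdot(t_r-c(t'))$ with $c(0)=0$. Let $\varsigma$ be the substitution $t_r\mapsto t_r+c(t')$.

Then $\omega_E\circ\varsigma$ is an $L[[t']]$-point of the integral scheme of arcs through $E$ on a smooth model. It sends the closed point to the generic point. So it is obtained from $\alpha_E$ by applying a $\kk$-homomorphism $\iota:\kk(\alpha_E)\to L[[t']]$ to the coefficients. The extension $K/\kk(\alpha_E)$ is formally smooth, so after enlarging $L$ we can extend $\iota$ to $K$.

Apply to the coefficients of $\omega$ the injective homomorphism
\[
K[[s]]\to L[\varepsilon][[t']],\qquad\sum c_ms^m\mapsto\sum\iota(c_m)(\varepsilon t_1)^m,
\]
and compose with $\varsigma^{-1}$. The resulting germ equals $\omega_E$ for $\varepsilon=0$. Over $L(\varepsilon)$ it is based at $\alpha_E$, and by (W) it does not lift. So $\omega_E$ has a strict generization in $V^s_{\infty,r}$.
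\end{proof}

\subsection{Divisors of discrepancy less than one}

As in \cite{FePe12} and \cite{dFDo16}, we measure the ramification of a wedge against a nef canonical class. The idea of differentiating along the field of coefficients is taken from \cite{dFDo16}.

\begin{proposition}\label{pr:small}
If $a(E)<1$, then $E$ has the lifting property.
\end{proposition}

\begin{proof}
Let $\omega$ be a wedge over $K$ based at $\alpha_E$, and let $\zeta_2,\dots,\zeta_d\in K$ be the residues of $z_2,\dots,z_d$. Put $u=(u_2,\dots,u_d)$. By formal smoothness there is a $\kk$-homomorphism $K\to K[[u]]$ that is the identity modulo $u$ and sends $\zeta_i$ to $\zeta_i+u_i$. Applying it to the coefficients of $\omega$ gives
\[
\Phi:\OO(V)\to R=K[[s,t,u]] .
\]
The reduction $\Phi_0$ of $\Phi$ modulo $s$ extends to $\OO_E$. We have $\Phi_0z_1=\text{unit}\cdot t$, and $\Phi_0z_i\equiv\zeta_i+u_i$ modulo $t$ for $i\geq2$. So $\Phi_0$ sends $dz=dz_1\wedge\dots\wedge dz_d$ to a unit times $dt\wedge du$. Here and below, differentials of power series rings are continuous and relative to $K$.

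The ring $R$ is factorial of dimension $d+1$. So we can write $\Phi(dz)=J\nu$ with $J\in\operatorname{Frac}R$, where $\nu$ is the contraction of $ds\wedge dt\wedge du$ with a derivation $\xi$ of $R$ whose coefficients are coprime. This derivation kills the $\Phi z_i$, and hence all of $\Phi(\OO(V))$.

By the base point free theorem \cite[Theorem 3.24]{KoMo98}, some $mK_Y$ is Cartier and has a section $\Theta$ that does not vanish on the centre of $E$. Thus $\Theta$ is a unit of $\OO_E$ times $z_1^{ma(E)}dz^{\otimes m}$. Write $\Phi(\Theta)=G\,\nu^{\otimes m}$.

Since $Y$ is canonical, $\Theta$ is regular on a desingularization of $Y$. At each prime of height one of $R$, the map $\Phi$ lifts to this desingularization, and $\nu$ does not vanish. Hence $G\in R$.

Restricting to $s=0$, we find that $G\cdot\xi(s)^m$ reduces to a unit times $t^{ma(E)}$. As $a(E)<1$, the series $\xi(s)$ must be a unit. By the rectification theorem for vector fields, $\ker\xi\to R/(s)$ is then an isomorphism. It identifies $\Phi$ with $\Phi_0$. So $\Phi$ extends to $\OO_E$, and setting $u=0$ shows that $\omega$ lifts.
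\end{proof}

\subsection{Cyclic quotients of complete intersections}

Suppose that, near the generic point of the centre of $E$, we have $Y=Z/\mu_\rho$, where:
\begin{itemize}
\item[-] $\mu_\rho$ acts on $\A^N$ with weights $b_1,\dots,b_N$;
\item[-] $Z$ is an invariant open subset of the scheme $f_1=\dots=f_c=0$, where $c=N-d$ and $f_j$ is a semi-invariant of weight $b_j'$;
\item[-] either $\rho=1$, or the centre is the image of $0$ and the action on $Z\setminus\{0\}$ is free.
\end{itemize}
For $\kappa\in\mathbb{Z}/\rho$, with braces denoting fractional parts, put
\[
\age(\kappa)=\sum_i\{\kappa b_i/\rho\}-\sum_j\{\kappa b'_j/\rho\}.
\]

\begin{proposition}\label{pr:count}
If $E$ has the lifting property, then $a(E)=0$, or $a(E)+1\leq\age(\kappa)$ for some $\kappa\neq0$.
\end{proposition}

The proof combines a finite-dimensional model in the manner of Drinfeld \cite{Dri02} with the Jacobian count of \cite{DeLo99}. For $\rho=1$ it is close to the dimension estimate of \cite{MoRe18}.

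\begin{proof}
\emph{The equations.} Over an algebraically closed field, $\alpha_E$ lifts to an arc $x$ on $Z$ in the variable $t^{1/\rho}$. This arc is equivariant for an endomorphism $\zeta\mapsto\zeta^\kappa$ of $\mu_\rho$. So $x_i=t^{\{\kappa b_i/\rho\}}y_i(t)$ with power series $y_i$. This substitution gives
\[
f_j(x)=t^{\{\kappa b_j'/\rho\}}F_j(t,y),\qquad F_j\in\kk[t,y].
\]
If $\kappa=0$, the $F_j$ do not involve $t$.

Let $J=\partial F/\partial y$, and let $\Delta$ be a $c\times c$ minor of $J$ that is nonzero on the arc. Let $g$ be an invariant polynomial that vanishes on the centre of $E$ but not on $Y$. Let $n\geq1$ be the order of $g\Delta\in\kk[t,y]$ along the arc. Put $\beta=a(E)+1-\age(\kappa)$, and fix $m\geq3$ with $(m-2)n\geq\beta$.

Let $M$ be the scheme of pairs $(P,\bar y)$, where $P(t)$ is monic of degree $n$ and $\bar y$ is an $N$-tuple of polynomials of degree less than $mn$, such that
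\[
F(t,\bar y)\equiv0\pmod{P^m},\qquad(g\Delta)(t,\bar y)\equiv0\pmod P .
\]
There are $n+Nmn$ unknowns and $cmn+n$ equations. So each component of $M$ has dimension at least $dmn$.

\emph{A wedge.} The arc defines the point $(t^n,\,y\bmod t^{mn})$ of $M$. For a suitable field $K$, choose $(P,\bar y)\in M(K[[s]])$ that reduces to this point and dominates a component of $M$. Put
\[
y^\circ=\bar y+P^m\,t^{-mn}\bigl(y(t)-\bar y(0,t)\bigr)\in K[[s,t]]^N .
\]
Then $(g\Delta)(t,y^\circ)$ is a unit times $P$, and $F(t,y^\circ)$ is divisible by $sP^m$. Newton's lemma gives an exact solution $y^*\equiv y^\circ\pmod{sP^{m-1}}$. It defines a wedge $\omega$ based at $\alpha_E$.

By hypothesis $\omega$ lifts. So each nonzero rational function on $Y$ pulls back to a unit times a power of $u=t-\gamma$, for a fixed $\gamma\in sK[[s]]$.

If $\kappa\neq0$, the line $t=0$ is mapped to a point of $Z$ with nontrivial stabilizer, that is, to the origin. Then $t$ divides $\omega^\star g$, and so $\gamma=0$. Moreover $\Delta^\rho$ is a function on $Y$ times a power of $t$, and this power is trivial if $\kappa=0$. In both cases we conclude that $P=u^n$.

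\emph{Derivations.} Put $L=K((s))$. Let each $\kk$-derivation $\delta$ of $L$ act on the coefficients of $L[[u]]$. Since $(P,\bar y)$ dominates a component of $M$, the pairs $(\delta\gamma,\delta\bar y)$ form an $L$-vector space $U$ of dimension at least $dmn$. We now bound $\dim U$ from above.

Let $T\subset L[[u]]^N$ be the kernel of $J(t,y^*)$. It is a direct summand of rank $d$. Let $e\leq n$ be the least order of a $c\times c$ minor of $J(t,y^*)$. Let $T'\subset T$ be the submodule on which $dz_1/z_1,dz_2,\dots,dz_d$ take values in $L[[u]]$. Either $F$ does not involve $t$, or $t=u$. Hence $\delta y^*\in T$. As $\omega^\star z_1$ is a unit times $u$, we even have $\delta y^*\in T'$.

Let $y'$ be the $d$ variables that do not correspond to columns of $\Delta$. On a basis of $T$, the form $dy'/\Delta$ has order $-e$. The form $t^{\age(\kappa)}dy'/\Delta$ is the standard generator of the canonical sheaf of $Z$, and its $\rho$-th power generates $\OO(\rho K_Y)$. So, on a basis of $T$, the form $(dz_1/z_1)\wedge dz_2\wedge\dots\wedge dz_d$ has order $-e-\beta$. Therefore $T/T'$ has length at least $e+\beta$.

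We have $(m-1)n\geq e+\beta$ and $\bar y\equiv y^*$ modulo $u^{(m-1)n}$. So the classes of the $\delta\bar y$ modulo $u^{(m-1)n}$ span a space of dimension at most $d(m-1)n-e-\beta$.

If $\delta\bar y=u^{(m-1)n}\eta$, then differentiating the equations of $M$ gives $J(t,y^*)\eta\equiv0\pmod{u^n}$. The solutions $\eta$ modulo $u^n$ form a space of dimension $dn+e$.

Finally, $\delta\gamma$ contributes at most $1$ to $\dim U$, and nothing if $\kappa\neq0$. Thus $dmn\leq dmn-\beta+1$ if $\kappa=0$, and $dmn\leq dmn-\beta$ otherwise. These are the two alternatives of the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{th:div}}

By Lemma \ref{le:transl}, every divisorial family is some $W_E$. Conversely, if $W_E$ is a family, it is divisorial. The set $W_E$ determines $\alpha_E$, and hence the valuation $\ord_E$. So i) follows from Proposition \ref{pr:lift}. Part ii) is Proposition \ref{pr:small}.

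If $Y$ is a local complete intersection at the generic point of the centre of $E$, then iii) is Proposition \ref{pr:count} with $\rho=1$. This covers $d\leq2$, where $Y$ can be taken smooth.

Let $d=3$, and take $Y$ terminal. We use the classification of Mori and Reid (\cite{Mor85}, \cite[\S\S3 and 6]{Rei87}). The points of index one are hypersurface singularities. At a point of index $\rho>1$, the index one cover is a hypersurface germ in $\A^4$, on which $\mu_\rho$ acts freely away from the origin. For a suitable generator, the weights $(b_1,\dots,b_4;b')$ are
\[
(b,-b,1,0;0)\ \text{ with }\gcd(b,\rho)=1,\qquad\text{or}\qquad(1,1,3,2;2)\ \text{ with }\rho=4 .
\]
An equivariant affine embedding of the cover puts us in the setting of Proposition \ref{pr:count}. The ages do not depend on the embedding, because a superfluous variable comes with an equation of the same weight.

In the first case the ages are $1+\kappa/\rho$, for $0<\kappa<\rho$. In the second they are $5/4$, $3/2$ and $7/4$. All are less than $2$, so the lifting property implies $a(E)<1$. \qed

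\section{The Nash problem for wedges on normal surfaces}

The following lemma is also used in Section 5. Assume that $V$ is affine, and fix finitely many pairs $(f,\beta)$ with $f\in\OO(V)$ and $\beta\in\mathbb{Z}_{\geq0}^r$. For an $r$-germ $\omega$, let $\mathfrak{a}(\omega)$ be the ideal generated by the series $\partial^\beta\omega^\star f$.

\begin{lemma}\label{le:closed}
The set of $\omega\in V_{\infty,r}$ such that $\mathfrak{a}(\omega)$ lies in a prime of height one is closed.
\end{lemma}

\begin{proof}
Let $\mathfrak{m}=(t_1,\dots,t_r)$. The condition is equivalent to
\[
\dim_KK[[t]]/(\mathfrak{a}(\omega)+\mathfrak{m}^\ell)\geq\binom{\ell+r-2}{r-1}\qquad\text{for all }\ell\geq1 .
\]
Indeed, every proper principal ideal satisfies these inequalities, and they force $K[[t]]/\mathfrak{a}(\omega)$ to have dimension at least $r-1$. Each inequality bounds from above the rank of a matrix of regular functions on $V_{\infty,r}$.
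\end{proof}

\begin{proof}[Proof of Theorem \ref{th:surf}]
We may assume that $V$ is affine with one singular point $O$, and that $X=Y$ is the minimal resolution. By Theorem \ref{th:div}, the essential divisors give distinct families $W_E$. By Lemma \ref{le:transl}, their union contains every germ $\omega$ for which $\omega^{-1}(O)$ has codimension one. It also contains the constant germ.

Let $\omega\in V^s_{\infty,r}$ be a germ over an algebraically closed field $K$ such that $\omega^{-1}(O)$ has codimension at least two. Its restriction to a general plane makes $K[[s,t]]$ a finite extension of $\widehat{\OO}_{V_K,O}$. So the punctured spectrum of the latter ring has finite \'etale fundamental group.

By Mumford's theorem, in the algebraic form of \cite{Fle75}, the universal cover of this punctured spectrum comes from a regular local ring. So $O$ is a quotient singularity of $V_K$. This property can be read from the minimal resolution graph, so it holds for $V$ too. The theorem is thus proved when $O$ is not a quotient singularity.

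Suppose now that $\widehat{\OO}_{V,O}=\kk[[x_1,x_2]]^G$, where the finite group $G$ acts freely away from the origin. Pairs of series without constant term define germs on $V$ through $O$. Let $W_0$ be the closure of this irreducible set.

By purity of the branch locus, a germ $\omega$ as above lifts to the smooth cover away from $\omega^{-1}(O)$. By normality it lifts everywhere. So $V^s_{\infty,r}$ is the union of $W_0$ and the $W_E$.

Since $r\geq2$, the preimage of $O$ under the generic germ of $W_0$ has codimension two. Apply Lemma \ref{le:closed} to generators of the ideal of $O$, with $\beta=0$. It shows that $W_0$ lies in no $W_E$. Hence $W_0$ is the one remaining family.
\end{proof}

\section{The Nash problem for wedges on toric varieties}

Let $M$ be the dual lattice of $N$ and $V=\Spec\kk[\sigma^\vee\cap M]$. Define $p:\A^{G\sigma}\to V$ by
\[
p^\star\chi^m=\prod_{v\in G\sigma}x_v^{\langle m,v\rangle}.
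\]

\begin{lemma}\label{le:toric}
Every $r$-germ on $V$ lifts along $p$.
\end{lemma}

\begin{proof}
The $m\in\sigma^\vee\cap M$ with $\omega^\star\chi^m\neq0$ are those orthogonal to some face $\tau$ of $\sigma$. For these $m$, unique factorization gives
\[
\omega^\star\chi^m=u(m)\prod_j\pi_j^{\langle m,v_j\rangle}.
\]
Here the $\pi_j$ are irreducible series, $u$ is a homomorphism from $M$ to the units, and $v_j\in N\cap(\sigma+\mathbb{R}\tau)$. After adding suitable elements of $\tau\cap N$, we may assume that $v_j\in\sigma$.

Each $v_j$ is a sum of elements of $G\sigma$, and $G\sigma$ generates the group $N$. So there are series $g_v$ with $\omega^\star\chi^m=\prod g_v^{\langle m,v\rangle}$ for $m\in\sigma^\vee\cap\tau^\perp\cap M$. Replacing $g_v$ by $0$ for $v\in\tau$ gives a lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tor}]
A point of $\A^{G\sigma}$ whose vanishing coordinates are indexed by $I$ is mapped to the orbit of the smallest face containing $I$. So it is mapped to $\Sing V$ exactly when $I$ is singular.

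For a minimal singular subset $I$, let $\omega_I$ be the image of the generic germ $(g_v)$ with $g_v(0)=0$ for $v\in I$. By Lemma \ref{le:toric}, the closures of the $\omega_I$ cover $V^s_{\infty,r}$. It remains to show that $I=J$ whenever $\omega_I$ is a specialization of $\omega_J$.

Let $v\in J$. Let $\mathfrak{a}(\omega)$ be generated by the $\partial^\beta\omega^\star\chi^m$ with $|\beta|<\langle m,v\rangle$, where $m$ runs over a finite generating system of $\sigma^\vee\cap M$. Then $\mathfrak{a}(\omega_J)\subset(g_v)$. By Lemma \ref{le:closed}, $\mathfrak{a}(\omega_I)$ lies in a prime $(\pi)$ of height one. Since the characteristic is zero, $\pi^{\langle m,v\rangle}$ divides $\omega_I^\star\chi^m$ for all these $m$.

For $\omega_I$, the series $g_{v'}$ with $v'\notin I$ are units. Because $r\geq2$, those with $v'\in I$ are pairwise non-associated primes. So $\pi$ is associated with $g_{v'}$ for some $v'\in I$, and $v'-v\in\sigma$. As $v'$ is indecomposable in $\sigma\cap N$, we get $v=v'$. Thus $J\subset I$, and $J=I$ by minimality.
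\end{proof}

\begin{remark}
The divisorial families are those with $|I|=1$. They correspond to the elements of $G\sigma$ that lie on no edge of $\sigma$. These give the exceptional divisors which, by \cite{BoGo95}, appear on every equivariant desingularization.
\end{remark}

\end{document}
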